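# Tensor products of random unitary matrices: the sharp Poisson rate and the smallest gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the tensor product of any number of independent Haar unitary matrices of any sizes. We determine, up to constants independent of the number and sizes of the factors, the total variation distance between its local spectrum and a Poisson process. This gives a necessary and sufficient condition for Poisson statistics, and the exponential spacing law for a single matrix. We also find the limit law of the smallest spacing. For $M$ factors of size 2 its mean is asymptotic to $(2/3)^M$, whereas independent eigenphases would give $2^{-M}$.

## 1. Introduction

Let $n_1\ge\dots\ge n_M\ge2$, and let $U_i\in U(n_i)$ be independent Haar matrices. Put
$$D=\prod_i n_i,\qquad m=\frac D{n_1},\qquad \kappa=\prod_i\frac{2n_i-1}{n_i^2},\qquad \delta=\frac1m+\kappa .$$
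Since $(2n-1)/n^2\le n^{-2/5}$ for $n\ge2$, we have $1/m\le\delta\le2m^{-2/5}$.

Write $e(x)=e^{2\pi ix}$, $\mathbb T=\mathbb R/\mathbb Z$ and $\mathbb T_D=\mathbb R/D\mathbb Z$. Let $\Xi\subset\mathbb T_D$ be the set of $x$ such that $e(x/D)$ is an eigenvalue of $U_1\otimes\dots\otimes U_M$. Its consecutive spacings $s_1,\dots,s_D$ have average 1, and the smallest is $s_{\min}$. Let $\Pi$ be a Poisson process of intensity 1.

### Previous results

Tkocz, Smaczyński, Kuś, Zeitouni and Życzkowski [1] proved Poisson convergence in two cases: $M=2$ with $n_1=n_2\to\infty$, and all $n_i=2$ with $M\to\infty$. In the second case they did not obtain convergence of the correlation functions.

Tkocz [2] treated two factors of different sizes. The limit is Poisson if both sizes grow, and a superposition of sine processes if one is fixed. He also sketched the case of three factors of which at least two grow. He left open the remaining cases, in particular $M\to\infty$ with a general sequence of sizes. Neither paper gives a rate. To my knowledge these are the strongest earlier theorems on this model.

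Smaczyński, Tkocz, Kuś and Życzkowski [3] found numerically that $\mathbb Es_{\min}$ scales like $D^{-0.58}$ when all $n_i=2$. They asked for the true scaling law, and for a proof that the rescaled $s_{\min}$ is asymptotically exponential.

### New results

Constants denoted by $C$ depend only on their subscripts, unless stated otherwise. They never depend on $M$ or the $n_i$.

**Theorem 1.** Let $L>0$, and let $W\subset\mathbb T_D$ be a Borel set of measure at most $L$.

(a) $d_{TV}(\Xi\cap W,\Pi\cap W)\le C_L\delta$.

(b) If $W$ is an arc of length $L$, then $d_{TV}(\Xi\cap W,\Pi\cap W)\ge\delta/C_L$.

(c) The absolutely continuous part of the $k$-th correlation measure of $\Xi$ has density $1+O_k(\delta)$, uniformly on $\mathbb T_D^k$. The singular part gives mass $O_{k,L}(\delta)$ to $W^k$.

(d) Along any sequence of dimension vectors, the periodic lift of $\Xi$ to $\mathbb R$ converges in distribution to the Poisson process if and only if $m\to\infty$.

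Thus the exact rates in the two cases of [1] are $1/n_1$ and $(3/4)^M$. For $M$ factors of size $n$, the rate is $n^{-M}\big(n+(2-1/n)^M\big)$, uniformly in both parameters. The term $1/m$ comes from residual level repulsion. The term $\kappa$ comes from exact relations $x_1+x_4=x_2+x_3$ in the spectrum.

**Corollary 2 (a single matrix).** For every $s>0$,
$$\mathbb E\Big(\frac1D\#\{j:s_j>s\}-e^{-s}\Big)^2\le C_s\delta .$$
Hence the empirical spacing distribution converges to the exponential law in probability if $m\to\infty$. It converges almost surely along any sequence with $\sum\delta<\infty$, for example any sequence containing one matrix for each $M$.

**Theorem 3 (smallest gap).** Let $Q=\prod_i(n_i^2-n_i+1)$. If $m\to\infty$, then
$$\mathbb P\Big(\frac QD\,s_{\min}>x\Big)\to e^{-x}\qquad(x>0).$$
If also $\log n_1=O(\log m)$, then $\mathbb Es_{\min}\sim D/Q$.

For factors of size 2 this gives $\mathbb Es_{\min}\sim(2/3)^M=D^{-0.5849\ldots}$. This answers both questions of [3] about the smallest gap. We do not address the largest gap.

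### Method

We bound Fourier coefficients by the probability that a perturbed permutation is still a permutation. We then run inclusion–exclusion over linearly independent sets of eigenvalue labels, up to order about $\log m/\log\log m$.

Sorting tuples by linear rank is already used in [1], and by Ma and Tang [6] for random subset sums. Our estimate for spans of random labels is an analogue of a theorem of Odlyzko [5], where $(3/4)^M$ also appears. Klartag [7] uses a related sieve for random lattices.

Besides Weyl's formula for the eigenvalue density, we use Erdős's Littlewood–Offord inequality [4]. It says that a sum of $\ell$ nonzero reals with independent fair signs, or fair 0/1 coefficients, takes any given value with probability at most $2^{-\ell}\binom{\ell}{\lfloor\ell/2\rfloor}\le(\ell+1)^{-1/2}$. If $\ell$ is binomial with $q$ trials and success probability at least $1/n$, then
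$$\mathbb E(\ell+1)^{-1/2}\le\big(\mathbb E(\ell+1)^{-1}\big)^{1/2}\le(n/q)^{1/2}.\tag{1}$$

## 2. One factor

Let $u_1,\dots,u_n$ be the standard basis of $\mathbb R^n$. Let $\mathcal S_n\subset\mathbb Z^n$ be the set of permutations of $(1,\dots,n)$, and let $\sigma$ be uniform on $\mathcal S_n$. For $\eta\in\mathbb R^n$ put
$$h_n(\eta)=\mathbb P(\sigma+\eta\in\mathcal S_n).$$
This function is even and symmetric in the coordinates, and $h_n(0)=1$. It vanishes unless $\eta\in\mathbb Z^n$, $\sum_c\eta_c=0$ and $|\eta|_\infty<n$. Counting the permutations that agree with $\sigma$ outside a set $B\subset[n]$ gives
$$\sum_{\operatorname{supp}\eta\subset B}h_n(\eta)=|B|!.\tag{2}$$

The eigenphases $\theta\in\mathbb T^n$ of a Haar unitary matrix, in random order, have density $\frac1{n!}\big|\sum_{\tau\in\mathcal S_n}\operatorname{sgn}(\tau)e(\langle\tau,\theta\rangle)\big|^2$. Let $\phi_n(\eta)=\mathbb E\,e(\langle\eta,\theta\rangle)$ for $\eta\in\mathbb Z^n$. Expanding the square gives
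$$|\phi_n|\le h_n,\qquad \phi_n\big(t(u_b-u_c)\big)=-\frac{(n-|t|)_+}{n(n-1)}\quad(b\ne c,\ t\ne0).\tag{3}$$

Call $\xi\in\mathbb R^q$ **full** if all its coordinates are nonzero. Let $c_1,\dots,c_q$ be independent uniform elements of $[n]$, called colours, and put $T\xi=\sum_j\xi_ju_{c_j}$.

**Lemma 4.** Let $q\ge2$ and let $\xi$ be full.

(a) $\mathbb Eh_n(T\xi)\le(2n-1)/n^2$.

(b) If $|\xi|_\infty\ge2n$, then $\mathbb Eh_n(T\xi)\le1/n$.

(c) $\mathbb E\sup_{\zeta\text{ full}}h_n(T\zeta)\le q^{3q}n^{-\lceil q/2\rceil}$.

(d) If $q\ge4$ and $\xi\in\mathbb Z^q$, then $\mathbb P(T\xi=0)\le(2n-1)/n^3$.

*Proof.* (a) We may assume $t=\xi_1>0$ and $\sum_j\xi_j=0$. Condition on $c_2,\dots,c_q$ and put $\eta=\sum_{j\ge2}\xi_ju_{c_j}$. Its coordinates sum to $-t$, so $\eta_b<0$ for some $b$.

Let $v=\sigma+\eta$, and call $c$ successful if $v+tu_c\in\mathcal S_n$. All elements of $\mathcal S_n$ have the same Euclidean norm, so $v_c$ is the same for all successful $c$. Three successful colours would leave two equal coordinates in $v+tu_c$, so there are at most two. If $\sigma_b=1$, then $v_b<1$ and only $b$ can be successful. The expected number of successful colours is therefore at most $2-1/n$.

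(b) Suppose $|\xi_1|\ge2n$, and fix the other colours. Different values of $c_1$ give vectors $T\xi$ at sup-distance at least $2n$. At most one of them has sup-norm less than $n$.

(c) The value $h_n(T\zeta)$ depends on the colours only through the partition of $[q]$ that they induce. There are at most $q^q$ partitions, so the left side is at most $q^q\sup_\zeta\mathbb Eh_n(T\zeta)$.

Fix a full $\zeta$ and fix $\sigma$. If $\sigma+T\zeta\in\mathcal S_n$, then for each $j$ there is $l\ne j$ with
$$\sigma_{c_l}-\sigma_{c_j}\in\{0,\zeta_j\}.$$
Indeed, if $j$ shares its colour with no other index, coordinate $c_j$ takes the new value $\sigma_{c_j}+\zeta_j$. The coordinate that carried this value in $\sigma$ must then have changed too.

There are at most $(2q)^q\le q^{2q}$ such systems of equations. The graph of each has at most $\lfloor q/2\rfloor$ components, and one colour per component determines all colours. So each system holds with probability at most $n^{-\lceil q/2\rceil}$.

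(d) Let $y$ be uniform on $\mathbb T^n$. By Hölder's inequality,
$$\mathbb P(T\xi=0)=\mathbb E\prod_{j=1}^q\Big(\frac1n\sum_ce(\xi_jy_c)\Big)\le\mathbb E\Big|\frac1n\sum_ce(y_c)\Big|^4=\frac{2n^2-n}{n^4}.\qquad\square$$

**Lemma 5.** For each integer $A\ge1$ there is $q_0(A)$ with the following property. Let $q\ge q_0(A)$, let $\xi\in\mathbb R^q$ be full, and let $v\in\mathbb R^n$. Let the $c_j$ be independent and uniform on a set $B\subset[n]$ with $|B|\ge\max(2,n/2)$. Then
$$\mathbb P\Big(v+\sum_j\xi_ju_{c_j}\in\mathcal S_n\Big)\le n^{-A}.$$

*Proof.* Let $p=A+1$ and $q\ge2p$. Some $p$ of the $\xi_j$ have the same sign. By the symmetry $x\mapsto(n+1,\dots,n+1)-x$ of $\mathcal S_n$, we may assume $\xi_1,\dots,\xi_p>0$. Condition on the other terms and absorb them into $v$.

At most $2^pp!$ choices of $(c_1,\dots,c_p)$ succeed. Indeed, if one succeeds, comparing coordinate sums shows that $v\notin\mathcal S_n$. So $v$ has a coordinate with value outside $[n]$, or two equal coordinates. Every successful choice assigns one of these at most two colours to some index. There are at most $2p$ choices of index and colour, and induction on $p$ proves the claim.

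The probability is thus at most $4^pp!\,n^{-A-1}$. This suffices for $n\ge n_*=4^pp!$.

For $n<n_*$, fix two colours $b,b'\in B$ and condition on the set of $j$ with $c_j\in\{b,b'\}$. Coordinate $b$ must take one of $n$ values. By Erdős's inequality and (1), this has probability at most $n(n/q)^{1/2}$. That is at most $n^{-A}$ once $q\ge n_*^{2A+3}$. $\square$

## 3. Many factors

Let $\mathcal A$ be the set of the $D$ vectors $(u_{c_1},\dots,u_{c_M})\in\bigoplus_i\mathbb R^{n_i}$, called **labels**. If $\theta$ lists the eigenphases of all the factors, then
$$\Xi=\{D\lambda_a:a\in\mathcal A\},\qquad\lambda_a=\langle a,\theta\rangle\in\mathbb T.$$
A tuple or set of labels is **free** if it is linearly independent. It is a **circuit** if it is minimally linearly dependent.

In any linear relation among labels, the coefficients sum to zero. No three vertices of a cube are collinear, so any set of at most three labels is free.

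Let $\mathbf a=(a^1,\dots,a^q)$ be uniform on $\mathcal A^q$. Let $T_i\xi$ be the component of $\sum_j\xi_ja^j$ in $\mathbb R^{n_i}$. The maps $T_i$ are independent and distributed as in Section 2. The tuple is free exactly when they are jointly injective.

**Lemma 6.** For each integer $A\ge1$, the following holds for all $q\ge q_1(A)$. Let $I$ be a set of indices with $n_i\le q^{12}$, and let $H\subset\mathbb R^q$ be an affine subspace. Let $\mathcal E$ be the event that $\xi\mapsto(T_i\xi)_{i\in I}$ is injective on $H$. Then
$$\mathbb E\Big[1_{\mathcal E}\sum_{\xi\in H\text{ full}}\ \prod_{i\in I}h_{n_i}(T_i\xi)\Big]\le q^{25q}\prod_{i\in I}n_i^{-A}.$$

*Proof.* Put $w(H)=q^{25\dim H}$ if $H$ contains a full vector, and $w(H)=0$ otherwise. Consider one factor of size $n\le q^{12}$. Fix $\sigma\in\mathcal S_n$ and put $H_\tau=\{\xi\in H:\sigma+T\xi=\tau\}$. We claim that
$$\mathbb E\sum_{\tau\in\mathcal S_n}w(H_\tau)\le n^{-A}w(H).\tag{4}$$

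To deduce the lemma, apply (4) successively to the factors in $I$. On $\mathcal E$, the final subspaces are points or empty. Their total weight counts the full $\xi\in H$ with $\sigma_i+T_i\xi\in\mathcal S_{n_i}$ for all $i\in I$. Now average over the $\sigma_i$.

To prove (4), assume $w(H)>0$. Let $Y=\sum_\tau w(H_\tau)/w(H)$ and $r=\dim T(H)$. There is a set of $r$ coordinates onto which $T(H)$ projects injectively. Hence at most $n^r$ of the $H_\tau$ are nonempty, and each of these has dimension $\dim H-r$. Therefore
$$Y\le(nq^{-25})^r\le1.$$
We split into three cases.

*Case 1: $r=0$.* Fix a full $\xi\in H$ in advance. In this case $Y\neq0$ forces $\sigma+T\xi\in\mathcal S_n$. By Lemma 5, the contribution to $\mathbb EY$ is at most $n^{-A-2}$.

*Case 2: either $r\ge A$, or $r\ge1$ and $n^A\le q$.* Since $nq^{-25}\le\min\big(1/(qn),q^{-13}\big)$, we have $Y\le n^{-A}/q$.

*Case 3: $1\le r<A$ and $n^A>q$.* For large $q_1$ we have $n\ge16A^2$. There are at most $n^A$ sets $\Gamma$ of fewer than $A$ colours. Fix one. The probability that more than $q/2$ indices have colours in $\Gamma$ is at most $2^q(A/n)^{q/2}\le n^{-q/4}$.

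Otherwise, expose which indices receive each colour in $\Gamma$. This determines the at most $n^A$ sets
$$H^y=\{\xi\in H:(\sigma+T\xi)|_\Gamma=y\},\qquad y\in[n]^\Gamma.$$
Choose a full vector $\xi^y\in H^y$ whenever there is one.

Suppose $T(H)$ projects injectively onto the coordinates in $\Gamma$ and $w(H_\tau)>0$. Then $H_\tau=H^y$ for $y=\tau|_\Gamma$, so $\sigma+T\xi^y\in\mathcal S_n$. At least $q/2$ indices are unexposed, and their colours are independent and uniform on $[n]\setminus\Gamma$. By Lemma 5, for each $y$ the event $\sigma+T\xi^y\in\mathcal S_n$ has conditional probability at most $n^{-3A-3}$. So Case 3 contributes at most
$$n^A\big(n^{-q/4}+n^An^{-3A-3}\big)\le2n^{-A-3}.$$

Each case contributes at most $n^{-A}/4$, which proves (4). $\square$

Define
$$S_q=\mathbb E\Big[1_{\text{free}}\sum_{\xi\in\mathbb Z^q\text{ full}}\ \prod_ih_{n_i}(T_i\xi)\Big],\qquad P_q=D\cdot\mathbb P(\mathbf a\text{ is a circuit}).$$

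**Proposition 7.** (a) For $q\ge3$, we have $S_q+P_q\le C_q\delta$.

(b) For each integer $A\geq 1$ and all $q\ge q_2(A)$, we have $S_q+P_q\le q^{30q}m^{-A}$.

*Proof.* Let $p=\operatorname{rank}T_1$, the number of colours used in the first factor. A given partition of $[q]$ into $p$ colour classes has probability at most $n_1^{p-q}$. Hence
$$\mathbb E\,n_1^{q-p}\le q^q.\tag{5}$$

(a) We have $P_3=0$. For $q\ge4$, Cramer's rule shows that a circuit satisfies a full integer relation with coefficients at most $q!$ in absolute value. Lemma 4(d) and a union bound give $P_q\le C_q\kappa$.

If $\mathbf a$ is free and $|T_i\xi|_\infty<n_1$ for all $i$, then Cramer's rule gives $|\xi|_\infty\le q!\,n_1$. Thus, with $F_i(\xi)=\mathbb Eh_{n_i}(T_i\xi)$,
$$S_q\le\sum_{\xi\text{ full},\ |\xi|_\infty\le q!n_1}\ \prod_iF_i(\xi).$$
A fibre of $T_1$ contains at most $(3q!\,n_1)^{q-p}$ integer points of this box. By (2) and (5), the sum of $F_1$ over the box is at most $C_q$.

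If $|\xi|_\infty\ge2q^{3q}$, then $F_i(\xi)\le1/n_i$ for every $i$. This follows from Lemma 4(b) when $n_i\le q^{3q}$, and from Lemma 4(c) otherwise. These $\xi$ contribute at most $C_q/m$. Each of the $O_q(1)$ remaining $\xi$ contributes at most $\kappa$, by Lemma 4(a).

(b) Put $G_i=\sup_{\xi\text{ full}}h_{n_i}(T_i\xi)$. If $n_i>q^{12}$, Lemma 4(c) gives $\mathbb EG_i\le n_i^{-q/4}\le n_i^{-A-1}$.

To bound $S_q$, let $I=\{i\ge2:n_i\le q^{12}\}$ and $J=\{i\ge2:n_i>q^{12}\}$. Condition on $T_1$ and $(T_i)_{i\in J}$. Group the vectors $\xi$ by the value of $(T_i\xi)_{i\in\{1\}\cup J}$. Only values with integer coordinates in $(-n_1,n_1)$ contribute.

Given $T_1\xi$, this value is determined by at most $q-p$ further coordinates, so there are at most $(2n_1)^{q-p}$ possibilities. Each value defines an affine subspace, on which $(T_i)_{i\in I}$ is injective if $\mathbf a$ is free. Lemma 6, (2) and (5) give
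$$S_q\le\mathbb E\big[p!\,(2n_1)^{q-p}\big]\cdot\prod_{i\in J}\mathbb EG_i\cdot q^{25q}\prod_{i\in I}n_i^{-A}\le q^{28q}m^{-A}.$$

To bound $P_q$, split all the indices, now including 1, into $I$ and $J$ by the same threshold. Condition on $(T_i)_{i\in J}$ and put
$$H=\{\xi:\xi_1=1,\ T_i\xi=0\text{ for all }i\in J\}.$$
If $\mathbf a$ is a circuit, its relations form a line spanned by a full vector. Then every $G_i$ equals 1, the map $(T_i)_{i\in I}$ is injective on $H$, and $H$ contains a full vector annihilated by all the $T_i$. Lemma 6 with exponent $A+1$ gives $\mathbb P(\text{circuit})\le q^{25q}D^{-A-1}$. $\square$

Let $K$ be the least integer with $K\ge10$ and $K^K\ge m^2$. If $K>10$, then $K^K\le(K-1)^{2(K-1)}<m^4$. Use part (b) with $A=121$ for $q\ge\max(11,q_2(121))$, and part (a) for smaller $q$. This gives an absolute constant $C$ with
$$S_q+P_q\le C\delta\qquad(3\le q\le K).\tag{6}$$
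Also $k!\ge e^{-k}k^{k/2}m$ for $k\ge K$, so
$$\sum_{k\ge K}\frac{y^k}{k!}\le\frac{C_y}m\qquad(y>0).\tag{7}$$

## 4. Correlation estimates

For a free $k$-tuple $\mathbf a$, the Fourier coefficients of the law of $(\lambda_{a^1},\dots,\lambda_{a^k})$ are $\prod_i\phi_{n_i}(T_i\xi)$. Only finitely many are nonzero, so this law has a continuous density $f_{\mathbf a}$ on $\mathbb T^k$. In particular, the $\lambda_a$ are almost surely distinct.

Put $\rho_k=\mathbb E[1_{\text{free}}f_{\mathbf a}]$, the expectation being over uniform $\mathbf a\in\mathcal A^k$. The free tuples contribute $\rho_k(x/D)\,dx$ to the $k$-th correlation measure of $\Xi$.

Call a free tuple or set **closed** if its span contains no label other than its own members, and **open** otherwise.

**Proposition 8.** We have
$$\|\rho_k-1\|_\infty\le C3^k\delta\quad(k\le K),\qquad\mathbb E\big[1_{\text{open}}\|f_{\mathbf a}\|_\infty\big]\le C3^k\delta\quad(k<K).$$
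For arbitrary $k$, both bounds hold with $C_k\delta$ on the right.

*Proof.* Split the Fourier series according to the support of $\xi$. Supports of size one contribute nothing. On a support of size two, the entries must be $t$ and $-t$. So
$$f_{\mathbf a}(x)=1+\sum_{j<l}g_{a^j,a^l}(x_j-x_l)+r_{\mathbf a}(x),\qquad\mathbb E\big[1_{\text{free}}\|r_{\mathbf a}\|_\infty\big]\le\sum_{q=3}^k\binom kqS_q,$$
where, by (3),
$$g_{a,b}(x)=\sum_{t\ne0}e(tx)\prod_{i:\,a_i\ne b_i}\Big(-\frac{(n_i-|t|)_+}{n_i(n_i-1)}\Big).$$
Each factor has absolute value at most $1/2$, and its absolute values sum to 1 over $t\ne0$. If $a$ and $b$ differ in $d\ge1$ components, it follows that
$$\|g_{a,b}\|_\infty\le2^{1-d}.\tag{8}$$

Put $w_t=1-\prod_i\min(1,|t|/n_i)$. Averaging over $a$ and $b$ one component at a time gives
$$\mathbb E[1_{a\ne b}\,g_{a,b}(x)]=-\frac1D\sum_{0<|t|<n_1}w_te(tx),\qquad\rho_2(x,y)=1-\frac1D\sum_{|t|<n_1}w_te\big(t(x-y)\big).\tag{9}$$
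The first expression is at most $2/m$ in absolute value.

A tuple that is not free contains a repeated label or a longer circuit. An open tuple has a subtuple that forms a circuit with one further label. Hence
$$\mathbb P(\text{not free})\le\frac1D\binom k2+\frac1D\sum_{q=3}^k\binom kqP_q,\qquad\mathbb P(\text{open})\le\sum_{q=3}^{k+1}\binom k{q-1}P_q .$$
Finally, (8) and (9) give
$$\big|\mathbb E[1_{\text{free}}\,g_{a^j,a^l}(x)]\big|\le\frac2m+\mathbb P(\text{not free}),\qquad\|f_{\mathbf a}\|_\infty\le1+\binom k2+\|r_{\mathbf a}\|_\infty .$$
Now apply (6) and $k^22^k\le C3^k$. For arbitrary $k$, use Proposition 7(a) instead of (6). $\square$

## 5. Proofs of Theorem 1 and Corollary 2

In this section constants may depend on $L$. Let $X=\{a:D\lambda_a\in W\}$ and $N=|X|$. We identify subsets of $X$ with the corresponding subsets of $\Xi\cap W$.

### Proof of (c)

A dependent set of $k$ labels lies in the span of an open subset of some size $r<k$. An $r$-dimensional subspace contains at most $2^r$ vectors with entries in $\{0,1\}$, because it projects injectively onto some $r$ coordinates. Proposition 8 therefore gives
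$$\mathbb E\,\#\{\text{dependent }k\text{-subsets of }X\}\le C_k\delta.\tag{10}$$
A dependent tuple satisfies an integer relation, so the law of its eigenphases is singular. Together with the bound on $\rho_k-1$, this proves (c).

In particular, each fixed moment of $N$ is within $O(\delta)$ of the corresponding Poisson moment.

### Proof of (a)

Let $F$ be a measurable function on finite subsets of $W$ with $|F(Y)|\le2^{|Y|}$. Put $\widetilde F(Y)=\sum_{Z\subset Y}(-1)^{|Y\setminus Z|}F(Z)$. Then $|\widetilde F(Y)|\le3^{|Y|}$ and $F(X)=\sum_{Y\subset X}\widetilde F(Y)$. Define
$$\Sigma=\sum_{Y\subset X\text{ free},\ |Y|\le K}\widetilde F(Y).$$
We have
$$\mathbb E\Sigma=\sum_{k\le K}\frac1{k!}\int_{W^k}\widetilde F(x)\rho_k(x/D)\,dx,\qquad\mathbb EF(\Pi\cap W)=\sum_{k\ge0}\frac1{k!}\int_{W^k}\widetilde F(x)\,dx.$$
By Proposition 8 and (7), these differ by at most $C\delta$.

Let $\mathcal G$ be the event that $X$ is free and $|X|<K$. On $\mathcal G$ we have $\Sigma=F(X)$.

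Call a free set $Z\subset X$ a *witness* if $|Z|=K$, or if $|Z|<K$ and $Z$ is open. Outside $\mathcal G$, every free $Y\subset X$ with $|Y|\le K$, including the empty set, lies in a witness. Indeed, extend $Y$ to a set $Z$ that is maximal among free subsets of $X$ of size at most $K$. If $|Z|<K$, then $Z$ spans $X$ and $Z\ne X$, so $Z$ is open.

It follows that, outside $\mathcal G$,
$$\max(1,|\Sigma|)\le\Omega:=\sum_{Z\text{ witness}}4^{|Z|}.$$
By Proposition 8 and (7),
$$\mathbb E\Omega\le C\delta\sum_{k<K}\frac{(12L)^k}{k!}+C\frac{(12L)^K}{K!}\le C\delta .$$
We conclude that
$$\mathbb P(\mathcal G^c)\le C\delta,\qquad\big|\mathbb E[F(X)1_{\mathcal G}]-\mathbb EF(\Pi\cap W)\big|\le C\delta.\tag{11}$$
Taking $F$ to be an indicator proves (a).

### Proof of (b)

Restriction to a subarc cannot increase total variation distance, and both processes are rotation invariant. So assume $W=[0,L]$ with $L\le1/6$. Let $\Delta$ denote the distance.

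*Level repulsion.* For $x,y\in W$ and $|t|<n_1$, we have $\cos(2\pi t(x-y)/D)\ge1/2$. Also $w_t\ge1-|t|/n_1$, so $\sum_tw_t\ge n_1$. Thus (9) gives
$$L^2-\mathbb EN(N-1)\ge\frac{L^2}{2m}.\tag{12}$$

Put $p_k=\mathbb P(N=k)$, $p_k'=\mathbb P(N=k,\mathcal G)$ and $\nu_k=e^{-L}L^k/k!$. Apply (11) with $F(Y)=\pm2^{|Y|}$, the sign depending on $|Y|$. This gives $\sum_k2^k|p_k'-\nu_k|\le C\delta$.

By (c), $\big|\sum_kk^4(p_k-\nu_k)\big|\le C\delta$. Hence $\sum_kk^4(p_k-p_k')\le C\delta$. Since $p_k\ge p_k'$, we obtain $\sum_kk^4|p_k-\nu_k|\le C\delta$. By (12) and Cauchy–Schwarz,
$$\frac{L^4}{4m^2}\le\Big(\sum_k|p_k-\nu_k|\Big)\Big(\sum_kk^4|p_k-\nu_k|\Big)\le C\Delta\delta.\tag{13}$$

*Additive relations.* Consider triples of labels $(a,b,c)$ for which $I=\{i:b_i\ne a_i\}$ and $J=\{i:c_i\ne a_i\}$ are disjoint. Then $b+c-a$ is also a label. There are $D\prod_i(2n_i-1)=D^3\kappa$ such triples.

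In a uniformly chosen such triple, the indices $i$ belong to $I$ independently, each with probability at least $1/3$. The same holds for $J$. So there is an absolute $M_0$ such that, for $M\ge M_0$, at least half of the triples have $|I|,|J|\ge2$. Let $Z$ count the triples with $|I|,|J|\ge2$ for which $a,b,c,b+c-a$ all lie in $X$.

For a triple with $|I|,|J|\ge2$, the differences $\lambda_b-\lambda_a$ and $\lambda_c-\lambda_a$ involve disjoint factors, so they are independent. By (8), their densities are at least $1/2$. By rotation invariance, $\lambda_a$ is uniform and independent of this pair. If these three variables lie in $[0,L/(3D)]$, then all four labels lie in $X$. Hence $\mathbb EZ\ge\kappa/C$.

Two of these quadruples together form a dependent set of size at most 8, so (10) gives $\mathbb EZ^2\le C\delta$. A Poisson process almost surely has no four distinct points with $x_1+x_4=x_2+x_3$. Therefore
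$$\Delta\ge\mathbb P(Z>0)\ge\frac{(\mathbb EZ)^2}{\mathbb EZ^2}\ge\frac{\kappa^2}{C\delta}\qquad(M\ge M_0).$$
If $M<M_0$, then $\kappa\le2^{M_0}/m$. In either case, combining with (13) gives $\delta^2\le C\Delta\delta$. This proves (b).

### Proof of (d)

If $m\to\infty$, then $\delta\to0$ and $D\to\infty$, so (a) gives convergence.

Conversely, take $W=[0,1/6]$. By (c), $\mathbb EN^4$ is bounded. So convergence in distribution to the Poisson process forces $\mathbb EN(N-1)\to|W|^2$. By (12), $m\to\infty$. $\square$

### Proof of Corollary 2

Since $\delta\ge1/D$, we may assume $D>2(1+s)$. For $u\in\mathbb T_D$, let $V_u$ count the points $x\in\Xi\cap[u,u+1)$ with $\Xi\cap(x,x+s]=\emptyset$. Then $0\le V_u\le1+1/s$, and
$$\int_{\mathbb T_D}V_u\,du=\#\{j:s_j>s\}.$$

The variable $V_u$ depends only on the points in $[u,u+1+s]$, and its Poisson counterpart has mean $e^{-s}$. If the arcs for $u$ and $v$ are disjoint, Theorem 1(a) applied to their union gives
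$$\big|\mathbb E(V_u-e^{-s})(V_v-e^{-s})\big|\le C_s\delta.$$
The remaining pairs $(u,v)$ form a proportion at most $2(1+s)/D\le C_s\delta$. Integrating over $u$ and $v$ proves the bound.

The convergence statements follow from Chebyshev's inequality, Borel–Cantelli and monotonicity in $s$. For the example, note that $\delta\le2^{1-M}+(3/4)^M$. $\square$

## 6. Proof of Theorem 3

Many pairs of labels have the same difference, so we count differences instead of pairs. Let
$$\mathcal D_n=\{0\}\cup\{u_b-u_c:b\ne c\},\qquad\mathcal D=\prod_i\mathcal D_{n_i}=\mathcal A-\mathcal A.$$
Then $|\mathcal D|=Q$. With $\lambda_d=\langle d,\theta\rangle$, we have $s_{\min}=D\min_{d\ne0}\|\lambda_d\|$, where $\|\cdot\|$ is the distance to 0 in $\mathbb T$.

**Lemma 9.** Let $d^1,\dots,d^k$ be independent and uniform on $\mathcal D_n$, and now put $T\xi=\sum_j\xi_jd^j$. There is $\gamma=\gamma(k)>0$ such that the following hold for all $n\ge2$ and $\xi\in\mathbb R^k$.

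(a) If $\xi\ne0$, then $\mathbb Eh_n(T\xi)\le n^{-\gamma}$.

(b) If $\xi$ has at least two nonzero coordinates, then $\mathbb P(T\xi\in\mathcal D_n)\le n^{-\gamma}$.

(c) $\mathbb E\,n^{k-\operatorname{rank}T}\le C_k$.

(d) If $k\ge k_0(A)$ and $\xi$ is full, then $\mathbb Eh_n(T\xi)\le n^{-A}$.

*Proof.* The uniform law on $\mathcal D_n$ is at most $4/3$ times the law of $u_b-u_c$ with $b,c$ independent and uniform. For (a) and (b) it suffices to prove two bounds, both uniform in $\xi$: a bound $C_k/n$, and a bound below 1 for each fixed $n$.

(a) The first bound follows from the comparison above and Lemma 4(a). For the second, $\mathbb P(T\xi\ne0)\ge n^{-2k}$. Also $h_n(\eta)\le1-1/n$ for $\eta\ne0$, since a coordinate equal to $n$ cannot increase and one equal to 1 cannot decrease.

(b) With probability $1-O_k(1/n)$, the $d^j$ are nonzero and have disjoint supports. Then $T\xi$ has at least four nonzero coordinates, so $T\xi\notin\mathcal D_n$. For the second bound, suppose $\xi_1\xi_2\ne0$. Both $|\xi_1|(u_1-u_2)$ and $(|\xi_1|+|\xi_2|)(u_1-u_2)$ are values of $T\xi$ with probability at least $n^{-2k}$. They cannot both lie in $\mathcal D_n$.

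(c) The vector $d^j$ can lie in the span of its predecessors only if it is supported on the at most $2k$ colours they use. This has conditional probability $O_k(n^{-2})$, which gives the bound.

(d) Condition on all but $q=q_0(A+1)$ of the $d^j$. The comparison and Lemma 5 give the bound $(4/3)^qn^{-A-1}$, which suffices for $n\ge(4/3)^q$. For smaller $n$, the first coordinate of $d^j$ is symmetric and is nonzero with probability at least $1/n$. Erdős's inequality and (1) give the bound $n(n/k)^{1/2}$, which suffices for large $k$. $\square$

Now let $\mathbf d$ be uniform on $\mathcal D^k$, with component maps $T_i$. As before, call it free if it is linearly independent, and let $f_{\mathbf d}$ be the density of $(\lambda_{d^j})_j$ in that case. Call a free tuple open if its span contains an element of $\mathcal D$ other than 0 and the $\pm d^j$.

For a free tuple, Cramer's rule shows that $\hat f_{\mathbf d}(\xi)=0$ outside the box $|\xi|_\infty\le k!\,n_1$. By (2) and Lemma 9(c), the sum of $\mathbb Eh_{n_1}(T_1\xi)$ over this box is at most
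$$(2k)!\;\mathbb E\,(3k!\,n_1)^{k-\operatorname{rank}T_1}\le C_k.$$
Applying Lemma 9(a) or (d) to the other factors gives
$$\mathbb E\big[1_{\text{free}}\|f_{\mathbf d}-1\|_\infty\big]\le C_km^{-\gamma},\tag{14}$$
$$\mathbb E\Big[1_{\text{free}}\sum_{\xi\text{ full}}|\hat f_{\mathbf d}(\xi)|\Big]\le C_km^{-A}\qquad(k\ge k_0(A)).\tag{15}$$

If $\mathbf d$ is not free, then $\sum_j\xi_jd^j=0$ for some $\xi\ne0$. If it is open, then $\sum_j\xi_jd^j\in\mathcal D$ for some $\xi$ with at least two nonzero coordinates. In both cases, Cramer's rule lets us take $\xi$ from a finite set depending only on $k$. By Lemma 9(a), Lemma 9(b) and (14),
$$\mathbb P(\text{not free})+\mathbb E\big[1_{\text{open}}\|f_{\mathbf d}\|_\infty\big]\le C_km^{-\gamma}.\tag{16}$$

Decrease $\gamma$ so that (14) and (16) also hold for all shorter tuples. An $r$-dimensional subspace contains at most $3^r$ elements of $\mathcal D$. Hence a free tuple occurs as a basis, chosen among the entries, of only $O_k(1)$ tuples in $\mathcal D^k$.

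**The limit law.** Let $\mathcal D_+$ contain one element from each pair $\pm d\ne0$. Put
$$N_x=\#\{d\in\mathcal D_+:\|\lambda_d\|\le x/Q\}.$$
Fix $x>0$ and consider the $k$-th factorial moment of $N_x$. By (14) and (16), the free tuples contribute
$$2^{-k}Q^k(2x/Q)^k\big(1+O_k(m^{-\gamma})\big)\to x^k.$$
A dependent tuple of distinct elements of $\mathcal D_+$ has an open basis. By (16), such tuples contribute $O_{k,x}(m^{-\gamma})$.

By the method of moments, $N_x$ converges to a Poisson variable of mean $x$. Thus $\mathbb P(Qs_{\min}/D>x)=\mathbb P(N_x=0)\to e^{-x}$.

**The mean.** By the additional hypothesis, we can fix an integer $A$ with $D\le m^{A-1}$ along the sequence. Fix an even $k\ge\max(4,k_0(A))$. Constants below may depend on $k$.

Since $s_{\min}\le1$, we have $Qs_{\min}/D\le Q/D\le D$. For $1\le x\le Q/D$, define on $\mathbb T$
$$\psi=1_{[-x/Q,\,x/Q]}-2x/Q.$$
Then $|\psi|\le1$, $\int\psi=0$ and $\int|\psi|\le4x/Q$. Let $Y=\sum_{d\in\mathcal D_+}\psi(\lambda_d)$. Expand $\mathbb EY^k$ and sort the tuples by their rank $r$.

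- If $r=k$, only full frequencies contribute, because $\int\psi=0$. By (15), the total is $O(x^km^{-A})$.
- If $r\le k-2$, choose a basis among the entries and bound the other factors by 1. By (14), the total is $O(x^{k-2})$.
- If $r=k-1$ and the chosen basis is open, the same argument with (16) gives $O(x^{k-1}m^{-\gamma})$.
- If $r=k-1$ and the basis is not open, the remaining entry repeats a basis element. The integrand $\psi^2\otimes\psi\otimes\dots\otimes\psi$ has Lebesgue integral zero, so we may subtract 1 from the density. By (14), the total is $O(x^{k-1}m^{-\gamma})$.

If $N_x=0$, then $|Y|=x(1-1/Q)\ge x/2$. Markov's inequality gives
$$\mathbb P(Qs_{\min}/D>x)\le C\big(x^{-2}+m^{-\gamma}x^{-1}+m^{-A}\big).$$
Therefore, for $R\ge1$,
$$\int_R^\infty\mathbb P(Qs_{\min}/D>x)\,dx\le C\Big(\frac1R+m^{-\gamma}\log D+Dm^{-A}\Big)=\frac CR+o(1).$$
Together with the limit law, this proves $\mathbb E[Qs_{\min}/D]\to1$. $\square$
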